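\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\calT{\mathcal T}
\def\calF{\mathcal F}
\def\ID{I_{\Delta}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\mb}{\mathbf}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the 3D index]{Convergence of the 3D index by completing
a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Garoufalidis states that the lattice sum defining the 3D index
converges exactly when its defining matrix supports an index structure, and
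that the sum is then $q$-holonomic. We give a short proof. Each term of the sum
is estimated with its own angle structure, one that is positive on the largest
coordinate of every tetrahedron. Completing a square then gives a linear lower
bound for the degree. The converse is one application of linear duality, and
$q$-holonomicity is a count of dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.intro}

Dimofte, Gaiotto and Gukov \cite{DGG1,DGG2} attached a family of $q$-series, the
\emph{3D index}, to an ideal triangulation of a 3-manifold bounded by tori. Each
series is a sum, over a lattice, of products of values of the \emph{tetrahedron
index}
\be
\label{eq.ID}
\ID(m,e)=\sum_{n\in\BZ}(-1)^n
\frac{q^{\frac12 n(n+1)-(n+\frac12 e)m}}{(q)_n(q)_{n+e}},
\qquad m,e\in\BZ .
\ee
Here $(q)_n=(1-q)\cdots(1-q^n)$ for $n\ge0$, and $1/(q)_n=0$ for $n<0$.

The lattice sum may diverge. Garoufalidis \cite{Ga} showed that it converges if
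and only if the triangulation admits an \emph{index structure}: for each choice
of one angle in every tetrahedron, some solution of the angle equations makes
the chosen angles positive. His theorem holds for arbitrary integer matrices,
and includes the $q$-holonomicity of the sum. Later proofs of convergence go
through normal surface theory \cite{GHRS,GHHR,GY}.

In this paper we reprove the whole theorem, for arbitrary matrices, in three
steps:
\begin{itemize}
\item[(a)] we read off the degree of $\ID$ from its symmetries
(Section~\ref{sec.degree});
\item[(b)] we derive convergence from the inequality $w^2-Cw\ge -C^2/4$, and
divergence from Gordan's theorem (Section~\ref{sec.convergence});
\item[(c)] we show that $q$-holonomicity survives a convergent summation
(Section~\ref{sec.holonomic}).
\end{itemize}
Euler's expansion of an infinite product and Gordan's theorem are the only
results that the proof quotes. The main simplification is in (b), where the
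angle structure is chosen \emph{after} the term to be estimated.
Section~\ref{sub.earlier} compares the argument with the earlier ones.

\section{Index structures and the 3D index}
\label{sec.results}

\subsection{Index structures}
\label{sub.index}

The \emph{degree} $\deg f$ of a nonzero series $f\in\BQ((q^{1/2}))$ is the least
exponent of $q$ that occurs in it, and $\deg0=\infty$. A sum of such series
\emph{converges} if only finitely many of its terms have degree below any given
bound.

Let $\mb M=(\mb A|\mb B|v)$, where $\mb A$ and $\mb B$ are integer $r\times s$
matrices with columns $a_i$ and $b_i$, and $v\in\BZ^r$. The \emph{angle
equations} of $\mb M$, in the unknown
$\theta=(\alpha,\beta,\gamma)\in\BQ^{3s}$, are
\be
\label{eq.angle}
\mb A\alpha+\mb B\gamma=v,\qquad \alpha+\beta+\gamma=\mb 1,
\ee
where $\mb 1$ denotes a vector of ones. We write
$\theta_i=(\theta_{i,1},\theta_{i,2},\theta_{i,3})=(\alpha_i,\beta_i,\gamma_i)$.

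\begin{definition}[\cite{Ga}]
\label{def.index}
$\mb M$ supports an \emph{index structure} if $(\mb A|\mb B)$ has rank $r$, and
each map $Q\colon\{1,\dots,s\}\to\{1,2,3\}$ admits a solution $\theta$ of
\eqref{eq.angle} with $\theta_{i,Q(i)}>0$ for all $i$.
\end{definition}

For $m,e\in\BZ^s$ put
\be
\label{eq.IM}
I_{\mb M}(m,e)=\sum_{k\in\BZ^r}S(m,e,k),\qquad
S(m,e,k)=q^{\frac12 v\cdot k}\prod_{i=1}^s
\ID(m_i-b_i\cdot k,\;e_i+a_i\cdot k).
\ee
The following is \cite[Thm.~2.4]{Ga}, with condition (c) added for use in
Section~\ref{sub.triangulations}.

\begin{theorem}
\label{thm.main}
These three conditions are equivalent:
\begin{itemize}
\item[(a)] $\mb M$ supports an index structure;
\item[(b)] $I_{\mb M}(m,e)$ converges in $\BZ((q^{1/2}))$ for all
$m,e\in\BZ^s$;
\item[(c)] $I_{\mb M}(0,0)$ converges.
\end{itemize}
When they hold, $I_{\mb M}$ is a $q$-holonomic function of $(m,e)$.
\end{theorem}

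For example, if $\mb M=(1|0|v)$, then \eqref{eq.angle} says that $\alpha=v$ and
$\beta+\gamma=1-v$. So $\sum_k q^{vk/2}\ID(0,k)$ converges exactly when $v\ge1$.
For these $v$, no solution has all three angles positive, and the solution in
Definition~\ref{def.index} has to vary with $Q$.

\subsection{Ideal triangulations}
\label{sub.triangulations}

Let $\calT$ be an ideal triangulation, with $s$ tetrahedra, of an oriented
3-manifold bounded by $h$ tori. A \emph{generalized angle structure} gives real
angles $\alpha_i,\beta_i,\gamma_i$ to the three pairs of opposite edges of the
$i$th tetrahedron, with total $1$ in each tetrahedron and total $2$ around each
edge. It is \emph{strict} if all angles are positive. We say that $\calT$
\emph{admits an index structure} if, for each choice of one angle per
tetrahedron, some generalized angle structure makes the chosen angles positive.

We recall how $\calT$ gives a matrix $\mb M$. Eliminating $\beta$ turns the edge
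equations into an integer linear system in $(\alpha,\gamma)$. This system has
rank $r=s-h$ \cite{NZ,Ne} and is solvable \cite{Ne,LT}. Keep $r$ independent
equations and write them as $\mb A\alpha+\mb B\gamma=v$. The rational solutions
of \eqref{eq.angle} are then dense among the generalized angle structures. Hence
$\calT$ admits an index structure if and only if $\mb M$ supports one.

The 3D index $I_\calT$ is the composition of $I_{\mb M}$ with a linear map
$\BZ^{2h}\to\BZ^{2s}$ determined by the meridians and longitudes
\cite[Def.~2.11]{Ga}. This map sends $0$ to $0$, so the implications
(a)$\Rightarrow$(b) and (c)$\Rightarrow$(a) of Theorem~\ref{thm.main} give the
topological form of the result, \cite[Thm.~2.12]{Ga}.

\begin{theorem}
\label{thm.triangulation}
$I_\calT$ converges at every point of $\BZ^{2h}$ if and only if $\calT$ admits
an index structure. A strict angle structure is sufficient. \qed
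\end{theorem}

\subsection{On the earlier proofs}
\label{sub.earlier}

The original proof \cite[Sec.~5]{Ga} tests convergence on each ray of the
lattice, and passes from the rays to the whole lattice by compactness and
induction. The same section has a direct estimate, based on one fixed angle
structure, that covers the strict case only.

Garoufalidis, Hodgson, Rubinstein and Segerman \cite[Thm.~1.2]{GHRS} identified
the triangulations with an index structure as the 1-efficient ones, using
Farkas' lemma in the manner of Luo and Tillmann \cite{LT}. Garoufalidis,
Hodgson, Hoffman and Rubinstein \cite[Thms.~8.6 and~8.8]{GHHR} then proved
directly that 1-efficiency is the condition for convergence. Theirs is the
closest work to ours, and the simplest earlier proof that we know. It interprets
the terms as singular normal surfaces, decomposes these into finitely many
generating solutions, and uses superadditivity of the degree. Nonzero boundary
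classes need a second argument, which Garoufalidis and Yu \cite{GY} extended to
more general shifts of the lattice.

Our formula \eqref{eq.degS} is the matrix version of the degree formula of
\cite{GHHR}, and our proof of divergence is the duality argument of
\cite{LT,GHRS} with the surfaces left out. What differs is the proof of
convergence in Section~\ref{sub.sufficient}. It treats each lattice point by
itself and all $(m,e)$ at once. It needs no normal surfaces, generators of cones,
superadditivity or compactness.

\begin{remark}
\label{rem.rays}
The passage from rays that we avoid is delicate. On the closed first quadrant,
the polynomial $(x+y)\bigl((xy-1)^2+y^2\bigr)$ grows at least linearly along
every ray, yet tends to $0$ along $(t,1/t)$ as $t\to\infty$. So
\cite[Lem.~5.2]{Ga} does not hold for polynomials of arbitrary degree, as it is
stated there. Only its quadratic case is used in \cite{Ga}.
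\end{remark}

\section{The degree of the tetrahedron index}
\label{sec.degree}

Following \cite{GHRS}, we put
\be
\label{eq.J}
J(x,y,z)=(-q^{1/2})^{-y}\,\ID(y-z,\,x-y),\qquad (x,y,z)\in\BZ^3 .
\ee
Thus $\ID(m,e)=J(e,0,-m)$, and adding $\mu$ to all three arguments multiplies
$J$ by $(-q^{1/2})^{-\mu}$.

The next lemma is known \cite{DGG2,Ga,GHHR}; we prove it to keep the paper
self-contained. The double series in the proof goes back to Koornwinder and
Swarttouw \cite{KS}, who studied $\ID$ as a $q$-Bessel function (see \cite{Ce}
for the dictionary).

\begin{lemma}
\label{lem.degree}
Let the entries of $X\in\BZ^3$, in decreasing order, be $\mu+u$, $\mu+w$, $\mu$,
so that $u\ge w\ge0$. Then $2\deg J(X)=uw-\mu$.
\end{lemma}

\begin{proof}
Replacing $n$ by $n+y$ in \eqref{eq.ID} gives
\be
\label{eq.Jsum}
J(x,y,z)=q^{\frac12(xz+yz-xy)}\sum_{n\in\BZ}(-1)^n
\frac{q^{\frac12n(n+1)+nz}}{(q)_{n+x}(q)_{n+y}},
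\ee
which is symmetric in $x$ and $y$. Euler's identity \cite[Sec.~1.3]{GR} says that
\[
\frac{(q)_\infty}{(q)_\ell}=\prod_{j\ge1}(1-q^{\ell+j})
=\sum_{j\ge0}(-1)^j\frac{q^{\frac12j(j+1)+j\ell}}{(q)_j}
\qquad(\ell\in\BZ).
\]
Insert it in \eqref{eq.Jsum}, with $y=0$ and $\ell=n+x$, to get the convergent
double sum
\[
(q)_\infty\,J(x,0,z)=q^{\frac12xz}\sum_{n,j\ge0}(-1)^{n+j}\,
\frac{q^{\frac12(n+j)(n+j+1)+nz+jx}}{(q)_n(q)_j}.
\]
So $J(x,0,z)$ is symmetric in $x$ and $z$, and after a shift so is $J(x,y,z)$.
Hence $J$ is symmetric in all its arguments, and
$J(X)=(-q^{1/2})^{-\mu}J(u,0,w)$. In the sum \eqref{eq.Jsum} for $J(u,0,w)$ only
$n\ge0$ contributes. The term $n=0$ alone has the least degree, which is $uw/2$.
\end{proof}

\section{Convergence of the 3D index}
\label{sec.convergence}

Given $m$, $e$ and $k$, let
\[
X_i=(e_i+a_i\cdot k,\;0,\;-m_i+b_i\cdot k),\qquad i=1,\dots,s,
\]
and let $\mu_i+u_i\ge\mu_i+w_i\ge\mu_i$ be the entries of $X_i$. The $i$th factor
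of $S(m,e,k)$ is $J(X_i)$, so Lemma~\ref{lem.degree} gives
\be
\label{eq.degS}
2\deg S(m,e,k)=v\cdot k+\sum_{i=1}^s(u_iw_i-\mu_i).
\ee
The implication (b)$\Rightarrow$(c) of Theorem~\ref{thm.main} is trivial. We
prove the other two.

\subsection{An index structure gives convergence: (a) implies (b)}
\label{sub.sufficient}

For each of the $3^s$ maps $Q$, fix a solution $\theta^Q$ as in
Definition~\ref{def.index}. Let $\varepsilon>0$ be the least of the numbers
$\theta^Q_{i,Q(i)}$, and let $C$ be the greatest of the numbers
$|\theta^Q_{i,j}|$.

Given $m$, $e$ and $k$, \emph{let $Q(i)$ be the position of a largest entry of
$X_i$}, and take $\theta=\theta^Q$. The inner product of the first equation of
\eqref{eq.angle} with $k$ is
\[
v\cdot k=\sum_{i=1}^s\theta_i\cdot X_i-\alpha\cdot e+\gamma\cdot m .
\]
The entries of $\theta_i$ add up to $1$. The vector $X_i-\mu_i\mb 1$ has $u_i$
in position $Q(i)$, and its other entries are $w_i$ and $0$. Therefore
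\[
\theta_i\cdot X_i-\mu_i=\theta_i\cdot(X_i-\mu_i\mb 1)\ge\varepsilon u_i-Cw_i .
\]
The quadratic term of \eqref{eq.degS} absorbs the negative part, because
$u_i\ge w_i\ge0$:
\[
u_iw_i-Cw_i\;\ge\;w_i^2-Cw_i\;\ge\;-C^2/4 .
\]
Substituting in \eqref{eq.degS}, we obtain
\be
\label{eq.bound}
2\deg S(m,e,k)\;\ge\;\varepsilon\sum_{i=1}^s u_i-\frac{sC^2}{4}
-C\sum_{i=1}^s\bigl(|m_i|+|e_i|\bigr).
\ee
One entry of $X_i$ is $0$, so $u_i$ is at least $|e_i+a_i\cdot k|$ and at least
$|m_i-b_i\cdot k|$. For fixed $m$ and $e$, an upper bound on the degree thus
bounds all the integers $a_i\cdot k$ and $b_i\cdot k$. These determine $k$,
since $(\mb A|\mb B)$ has rank $r$. So the sum converges. \qed

\subsection{Convergence gives an index structure: (c) implies (a)}
\label{sub.necessary}

We use Gordan's theorem \cite[Sec.~7.8]{Sch} in this form: if a linear subspace
of $\BQ^n$ contains no vector with all entries positive, then it is orthogonal
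to a nonzero vector of $\BQ^n$ with nonnegative entries.

Suppose that $\mb M$ supports no index structure, and set $m=e=0$. It is enough
to find $k\in\BZ^r$ with
\be
\label{eq.bad}
k\ne0,\qquad w_1=\dots=w_s=0,\qquad v\cdot k-\sum_i\mu_i\le0 .
\ee
Indeed, the positive multiples of $k$ then satisfy \eqref{eq.bad} as well, and
by \eqref{eq.degS} they give infinitely many terms of degree at most $0$.

If $(\mb A|\mb B)$ has rank less than $r$, take $k\ne0$ orthogonal to its
columns, with the sign chosen so that $v\cdot k\le0$. Then every $X_i$ is zero
and \eqref{eq.bad} holds.

Otherwise Definition~\ref{def.index} fails for some $Q$. This means that no
rational solution $(\theta,t)$ of the homogeneous system
\[
\mb A\alpha+\mb B\gamma=tv,\qquad\alpha+\beta+\gamma=t\mb 1
\]
makes all of $t,\theta_{1,Q(1)},\dots,\theta_{s,Q(s)}$ positive. Apply Gordan's
theorem to the projection of the solution space onto these $s+1$ coordinates. It
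gives $p_0,\dots,p_s\ge0$, not all zero, such that
$p_0t+\sum_ip_i\theta_{i,Q(i)}$ vanishes on all solutions. This linear form is
then a rational combination of the equations:
\[
p_0t+\sum_ip_i\theta_{i,Q(i)}
=k\cdot(\mb A\alpha+\mb B\gamma-tv)-\sum_ic_i(\alpha_i+\beta_i+\gamma_i-t).
\]
After multiplying by a positive integer, we may assume that $k\in\BZ^r$.

Comparing the coefficients of $\theta_i$, we see that $X_i-c_i\mb 1$ has $p_i$
in position $Q(i)$ and zeros elsewhere. So $\mu_i=c_i$, $u_i=p_i$ and $w_i=0$.
Comparing the coefficients of $t$ gives $v\cdot k-\sum_i\mu_i=-p_0\le0$. If $k$
were zero, then all the $X_i$, and hence all of $p_0,\dots,p_s$, would be zero.
This proves \eqref{eq.bad}. \qed

\section{The 3D index is \texorpdfstring{$q$}{q}-holonomic}
\label{sec.holonomic}

For the last assertion of Theorem~\ref{thm.main}, \cite{Ga} refers to Wilf and
Zeilberger \cite{WZ}. Our sums have infinitely many nonzero terms, while the
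closure theorem in \cite[Sec.~5.3]{GL} concerns finite sums, so we give a
complete proof. It recasts as a dimension count the method of \cite{WZ}, which
sums a recursion whose coefficients are free of the summation variable.

\subsection{Growth of dimensions}
\label{sub.growth}

A function $f\colon\BZ^d\to\BQ((q^{1/2}))$ is \emph{$q$-holonomic} if the
functions $z\mapsto q^{\lambda\cdot z}f(z+\kappa)$, for
$\lambda,\kappa\in\BN^d$ with $|\lambda|+|\kappa|\le N$, span a
$\BQ(q)$-vector space of dimension $O(N^d)$; see \cite[Sec.~3]{GL}.

To accommodate half-integer exponents, let $K=\BQ(q^{1/2})$, and let
$\calF_N(f)$ be the $K$-span of the functions
\be
\label{eq.gens}
z\mapsto q^{\frac12\lambda\cdot z}f(z+\kappa),\qquad
\lambda,\kappa\in\{-N,\dots,N\}^d .
\ee
Call $f$ \emph{tame} if $\dim_K\calF_N(f)=O(N^d)$. A tame function is
$q$-holonomic, because the span in the definition lies in $\calF_{2N}(f)$ and
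$[K:\BQ(q)]=2$.

\begin{lemma}
\label{lem.sum}
Let $g$ be a tame function on $\BZ^d\times\BZ$, and suppose that
$f(z)=\sum_{k\in\BZ}g(z,k)$ converges for every $z$. Then $f$ is tame.
\end{lemma}

\begin{proof}
Choose a basis $f_1,\dots,f_b$ of $\calF_N(f)$ among the functions
\eqref{eq.gens}. Applying the same shifts and multipliers in $z$ to $g$ gives
functions $g_1,\dots,g_b$ with $\sum_kg_i(z,k)=f_i(z)$. Let $D$ be the forward
difference in $k$. The functions
\[
D^jg_i,\qquad 0\le j\le N,\quad 1\le i\le b,
\]
lie in $\calF_N(g)$. For each $z$, they and their linear combinations tend to
$0$ as $|k|\to\infty$.

We claim that they are linearly independent. A nontrivial relation can be
written as $D^j(h+Dh')=0$, where $h$ is a nontrivial combination of the $g_i$,
and $h'$ is a combination of the functions above. Now $D$ is injective on
functions that tend to $0$, so $h+Dh'=0$. When we sum over $k$, the term $Dh'$
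telescopes to $0$. This leaves a nontrivial relation among the $f_i$, which is
impossible.

Hence $(N+1)\,b\le\dim_K\calF_N(g)=O(N^{d+1})$, and $b=O(N^d)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.main}}
\label{sub.end}

Expanding each factor of $S$ by \eqref{eq.ID} gives
$S(m,e,k)=\sum_{n\in\BZ^s}H(z)$, where $z=(m,e,k,n)\in\BZ^d$, $d=3s+r$, and
\[
H(z)=(-1)^{n_1+\dots+n_s}\,q^{\frac12P(z)}\prod_{j=1}^{2s}
\frac1{(q)_{\ell_j(z)}} .
\]
Here $P$ is a quadratic polynomial and the $\ell_j$ are linear forms, all with
integer coefficients.

We first check that $H$ is tame. Fix an integer $c$ such that
$|\ell_j(\kappa)|\le cN$ for all $j$, $N$ and $\kappa\in\{-N,\dots,N\}^d$. The
identity $1/(q)_\ell=(1-q^{\ell+1})/(q)_{\ell+1}$ holds for every integer
$\ell$, so
\[
\frac1{(q)_{\ell_j(z+\kappa)}}=\frac1{(q)_{\ell_j(z)+cN}}
\prod_{i=\ell_j(\kappa)+1}^{cN}\bigl(1-q^{\ell_j(z)+i}\bigr).
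\]
Also, $P(z+\kappa)-P(z)$ is affine in $z$, and its linear part has integer
coefficients of size $O(N)$. Let $H_N$ be $H$ with each $\ell_j$ replaced by
$\ell_j+cN$. Then every element of $\calF_N(H)$ is $H_N$ times a Laurent
polynomial over $K$, of degree $O(N)$, in $q^{z_1/2},\dots,q^{z_d/2}$. There are
$O(N^d)$ monomials of that degree, so $H$ is tame.

Now apply Lemma~\ref{lem.sum} to the variables $n_1,\dots,n_s$, one at a time.
These sums converge because \eqref{eq.ID} does, so $S$ is tame. Then apply it to
$k_1,\dots,k_r$, where the sums converge by condition (b). Thus $I_{\mb M}$ is
tame, and therefore $q$-holonomic. \qed

\end{document}
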